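\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ha}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\avint}{\mathop{\rlap{$\,-$}\!\int}\nolimits}

\title[Limits at infinity of critical Sobolev functions]{Limits at infinity of critical Sobolev functions in Ahlfors regular spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kline, Koskela and Nguyen characterized the limits along infinite curves of homogeneous $Q$-Sobolev functions on a complete Ahlfors $Q$-regular space with a $Q$-Poincar\'e inequality. Their characterization is in terms of thin sets, thick sets, and large families of curves of controlled length. We give a short proof of their theorem. From an upper gradient we define one thin set, and we show that any two points outside it, at comparable large distances from the base point, are joined by a short curve on which the function is almost constant. The characterization follows directly. The proof does not use modulus, capacity, Lebesgue points, annular chains or the Loewner property. It also yields the existence of limits outside $p$-thin sets for $1\le p<Q$.
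\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple account of when a Sobolev function of critical exponent has a limit at infinity. Let $(X,d,\mu)$ be an Ahlfors $Q$-regular metric measure space, fix $O\in X$, and write
\[
|x|:=d(O,x),\qquad A_R:=B(O,R)\setminus B(O,R/2).
\]
By $x\to+\infty$ we mean $|x|\to+\infty$. A locally integrable function belongs to $\dot N^{1,p}(X)$ if it has an upper gradient in $L^p(X)$. The remaining terminology is recalled in Section~\ref{sec:prelim}.

Koskela and Nguyen \cite{KN} studied limits of such functions along $p$-almost every infinite curve. For $p=Q$ the family of all infinite curves has modulus zero, and a function may have no limit along any of them. Kline, Koskela and Nguyen showed that in this case a limit along one curve already forces much more. Their main result \cite[Theorem~1.2]{KKN} reads as follows.

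\begin{theorem}\label{thm:main}
Let $1<Q<+\infty$, and let $(X,d,\mu)$ be a complete, unbounded, Ahlfors $Q$-regular metric measure space supporting a $Q$-Poincar\'e inequality. For $u\in\dot N^{1,Q}(X)$ and $c\in[-\infty,+\infty]$, the following are equivalent:
\begin{enumerate}
\item[{\rm I.}] $\lim_{t\to+\infty}u(\gamma(t))=c$ for some infinite curve $\gamma$.
\item[{\rm II.}] $\lim_{E\not\ni x\to+\infty}u(x)=c$ for some thin set $E$.
\item[{\rm III.}] $\lim_{F\ni x\to+\infty}u(x)=c$ for some thick set $F$.
\item[{\rm IV.}] $\lim_{t\to+\infty}u(\gamma(t))=c$ for every $\gamma$ in some family $\Gamma$ of infinite curves which satisfies, for all sufficiently large $R$,
\begin{enumerate}
\item[{\rm 1.}] $\mu(B(O,R)\cap|\Gamma|)\simeq\mu(A_R\cap|\Gamma|)\simeq\mu(B(O,R))$,
\item[{\rm 2.}] $\ell(\gamma\cap B(O,R))\simeq\ell(\gamma\cap A_R)\simeq R$ for every $\gamma\in\Gamma$.
\end{enumerate}
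\end{enumerate}
Here $|\Gamma|$ is the set of points lying on some curve of $\Gamma$. Moreover, these conditions hold for at most one value of $c$.
\end{theorem}

In \cite{KKN}, the implication I$\Rightarrow$II is obtained by a case analysis for level sets of $u$. It relies on annular chains, supplied by Korte's theorem \cite{Ko}, and on a Lebesgue point theorem, for which the Keith--Zhong theorem \cite{KZ} is invoked. The implication III$\Rightarrow$IV is a separate argument. A capacity estimate and the equality of capacity and modulus give a first sequence of curves, and these are then connected by means of the Loewner property. We know of no other proof.

Here both arguments are replaced by one statement, Lemma~\ref{lem:link}. It says that any two points $x,y$ outside an explicit thin set, with $|x|\simeq|y|\simeq R$, are joined by a curve which has length at most a multiple of $R$, stays far from $O$, and carries little oscillation of $u$. The three properties come from a single line integral, of a weight with three terms. The thin set does not depend on $c$, so uniqueness is automatic and infinite limits need no separate treatment. The only facts we quote about the geometry of $X$ are that it is proper and quasiconvex. The proof also shows that the constants in IV can be taken independent of $u$, and that $u(x)\to c$ as $x\to+\infty$ in $|\Gamma|$.

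A change of exponent gives the subcritical result \cite[Theorem~1.1]{KKN} as well, without appeal to \cite{KN}. For extensions of that result to fractional and Haj\l asz--Sobolev spaces, see \cite{AKM,AV}.

\begin{theorem}\label{thm:sub}
Let $1\le p<Q<+\infty$, and let $(X,d,\mu)$ be a complete, unbounded, Ahlfors $Q$-regular metric measure space supporting a $p$-Poincar\'e inequality. For each $u\in\dot N^{1,p}(X)$ there is exactly one $c\in\R$ such that $\lim_{E\not\ni x\to+\infty}u(x)=c$ for some $p$-thin set $E$.
\end{theorem}

The individual tools are known, and the simplification lies in how they are combined. Lemma~\ref{lem:curve}, which we prove in full, is a variant of the description of Poincar\'e inequalities by curves; see \cite{EB} and especially \cite[Lemma~4.2]{ELV}, where a constant is also added to the weight in order to control length. The compactness step in its proof is as in \cite{HK99,Ke}. The use of the weight $1/|z|$ to keep curves away from $O$ goes back to the proof that regular Loewner spaces are linearly locally connected \cite[Section~3]{HK98}; see also \cite{Ko}. Lemma~\ref{lem:thin} is the usual counting argument behind weak type estimates such as \cite[Lemma~2.6]{HKi}. From \cite{KKN} we keep the idea of multiplying the upper gradient by a slowly growing factor, the use of the one-dimensional content of a curve, and the short proof of II$\Rightarrow$III.

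The paper is organized as follows.
\tableofcontents

A constant is called \emph{structural} if it depends only on the exponents and on the constants in the Ahlfors regularity condition and the Poincar\'e inequality. We write $a\lesssim b$ if $a\le Cb$ with $C$ structural, and $a\simeq b$ if $a\lesssim b\lesssim a$. Balls are open, and $v_B=\avint_Bv\,d\mu$ is the mean of $v$ over $B$.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:sub}, the space $X$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{Infinite curves and upper gradients}

An \emph{infinite curve} is a locally rectifiable curve $\gamma:[0,+\infty)\to X$ with unbounded image. We use arc length parameterizations unless stated otherwise, and put $\ell(\gamma\cap S):=\int_\gamma\chi_S\,ds$. A Borel function $g:X\to[0,+\infty]$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$.

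We shall use the Vitali--Carath\'eodory theorem: every nonnegative function in $L^p(X)$, $1\le p<+\infty$, has a pointwise majorant in $L^p(X)$ that is lower semicontinuous \cite[Section~4.2]{HKST}.

\subsection{Ahlfors regularity and Poincar\'e inequalities}

\emph{Ahlfors $Q$-regularity} means that $\mu(B(z,t))\simeq t^Q$ for all $z\in X$ and $t>0$. The \emph{$p$-Poincar\'e inequality} asks for constants $C$ and $\lambda\ge1$ such that
\[
\avint_{B(z,t)}|v-v_{B(z,t)}|\,d\mu\le Ct\Big(\avint_{B(z,\lambda t)}\rho^p\,d\mu\Big)^{1/p}
\]
for all balls, whenever $v$ is integrable on balls and $\rho$ is an upper gradient of $v$. Set
\[
\|\rho\|_{z,t}:=\|\rho\|_{L^Q(B(z,t))}.
\]
For $p=Q$ the inequality then takes the form
\begin{equation}\label{eq:PI}
\avint_{B(z,t)}|v-v_{B(z,t)}|\,d\mu\lesssim\|\rho\|_{z,\lambda t}.
\end{equation}

A complete space with a doubling measure and a $p$-Poincar\'e inequality is proper and quasiconvex \cite[Lemma~4.1.14 and Theorem~8.3.2]{HKST}. That is, closed bounded sets are compact, and any $x,y$ are joined by a curve of length $\lesssim d(x,y)$. This allows us to produce curves from \eqref{eq:PI}.

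\begin{lemma}\label{lem:curve}
Let $\rho:X\to[\eta,+\infty]$ be lower semicontinuous, where $\eta>0$, and let $0<d(x,y)\le r$. Then some rectifiable curve $\gamma$ from $x$ to $y$ satisfies
\[
\int_\gamma\rho\,ds\lesssim W(x)+W(y),\qquad\text{where }\ W(z):=\int_0^{4\lambda r}\|\rho\|_{z,t}\,\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
We may assume that $W(x)+W(y)<+\infty$. Take bounded continuous functions $\rho_n\ge\eta$ increasing pointwise to $\rho$. Fix $n$, and let $v(z)$ be the infimum of $\int_\gamma\rho_n\,ds$ over rectifiable curves from $x$ to $z$, with $v(x)=0$. Then $\rho_n$, and hence $\rho$, is an upper gradient of $v$, and $v$ is Lipschitz by quasiconvexity.

Put $B_k(z):=B(z,2^{1-k}r)$. By continuity $v_{B_k(z)}\to v(z)$, and both $B_0(x)$ and $B_0(y)$ contain $B(y,r)$. Telescoping and \eqref{eq:PI} therefore give
\[
v(y)\lesssim\sum_{z\in\{x,y\}}\sum_{k\ge0}\avint_{B_k(z)}|v-v_{B_k(z)}|\,d\mu
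\lesssim\sum_{z\in\{x,y\}}\sum_{k\ge0}\|\rho\|_{z,2^{1-k}\lambda r}
\lesssim W(x)+W(y).
\]
So there are curves $\gamma_n$ from $x$ to $y$ with $\int_{\gamma_n}\rho_n\,ds\le K$, where $K\simeq W(x)+W(y)$ does not depend on $n$. In particular $\ell(\gamma_n)\le K/\eta$.

Parameterize $\gamma_n$ on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, along a subsequence $\ell(\gamma_n)\to L$ and $\gamma_n$ converges uniformly to an $L$-Lipschitz curve $\gamma$ from $x$ to $y$. For each $m$,
\[
\int_\gamma\rho_m\,ds\le L\int_0^1\rho_m(\gamma(t))\,dt=\lim_{n}\int_{\gamma_n}\rho_m\,ds\le K.
\]
The claim follows by monotone convergence.
\end{proof}

\subsection{Hausdorff content, thin sets, and thick sets}

The content $\Ha^\beta_\infty(S)$ is the infimum of $\sum_ir_i^\beta$ over countable covers of $S$ by balls $B(z_i,r_i)$. The next two definitions are those of \cite{KKN}, up to a shift of the index. For $1\le p\le Q$, a set $E$ is \emph{$p$-thin} if, for some $C\ge1$,
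\[
\sum_{j\ge1}2^{-j\alpha}\,\Ha^{Q-p+\alpha}_\infty(E\cap A_{C2^j})<+\infty\qquad\text{for all }0<\alpha<p.
\]
\emph{Thin} means $Q$-thin. A set $F$ is \emph{thick} if for each $0<\alpha<Q$ there are $\delta>0$ and $C\ge1$ such that $\Ha^\alpha_\infty(F\cap A_{C2^j})\ge\delta2^{j\alpha}$ for all large $j$.

We regard $\mu$ as an outer measure. Let $0<\beta<Q$. Since $\mu(B(z,r)\cap B(O,R))\lesssim\min\{r,R\}^Q\le R^{Q-\beta}r^\beta$, we have
\begin{equation}\label{eq:content}
\mu(S)\lesssim R^{Q-\beta}\,\Ha^\beta_\infty(S)\qquad\text{for }S\subset B(O,R).
\end{equation}
As $X$ is connected and unbounded, it contains a point $z$ with $|z|=3R/4$, and then $B(z,R/4)\subset A_R$. Consequently
\begin{equation}\label{eq:annulus}
\mu(A_R)\simeq R^Q\qquad\text{and}\qquad\Ha^\beta_\infty(A_R)\gtrsim R^\beta.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $g\in L^Q(X)$ be an upper gradient of $u$. Choose $R_n\uparrow+\infty$ so that $g_n:=g\chi_{X\setminus B(O,R_n)}$ has norm at most $2^{-n}$, and let $h\in L^Q(X)$ be a lower semicontinuous majorant of $\sum_{n\ge1}g_n$. Then
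\begin{equation}\label{eq:h}
g\le h/n\qquad\text{on }X\setminus B(O,R_n).
\end{equation}
Our exceptional set consists of the points near which $h$ concentrates:
\begin{equation}\label{eq:E}
E_u:=\bigcup_{k\ge1}E_k,\qquad E_k:=\big\{x\ne O:\ \|h\|_{x,2^{-k}|x|}>k^{-2}\big\}.
\end{equation}

\begin{lemma}\label{lem:thin}
The set $E_u$ is thin. Moreover, as $R\to+\infty$,
\begin{equation}\label{eq:small}
\Ha^1_\infty(E_u\cap A_R)=o(R)\qquad\text{and}\qquad\mu(E_u\cap A_R)=o(R^Q).
\end{equation}
\end{lemma}

\begin{proof}
The balls $B(x,2^{-k}|x|)$ with $x\in E_k\cap A_R$ lie in $A_R^*:=B(O,2R)\setminus B(O,R/4)$, and the integral of $h^Q$ over each of them exceeds $k^{-2Q}$. A disjoint family of them therefore has at most $k^{2Q}\int_{A_R^*}h^Q\,d\mu$ members. Take a maximal such family. The concentric balls of radius $2^{1-k}R$ cover $E_k\cap A_R$. Hence, for every $\alpha>0$,
\[
R^{-\alpha}\,\Ha^\alpha_\infty(E_u\cap A_R)\le\Big(\sum_{k\ge1}k^{2Q}2^{(1-k)\alpha}\Big)\int_{A_R^*}h^Q\,d\mu.
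\]
The series converges, so the right-hand side is summable over $R=2^j$ and tends to zero as $R\to+\infty$. This gives thinness and the first part of \eqref{eq:small}. The second part follows from \eqref{eq:content}.
\end{proof}

\begin{lemma}\label{lem:link}
There are a structural constant $N$ and a function $\omega$, with $\omega(R)\to0$ as $R\to+\infty$, such that the following holds for all large $R$. Any two distinct points $x,y\in(A_{R/2}\cup A_R)\setminus E_u$ are joined by a curve $\gamma$ with
\begin{equation}\label{eq:link}
\ell(\gamma)\le NR,\qquad\gamma\cap B(O,2^{-N}R)=\varnothing,\qquad\int_\gamma g\,ds\le\omega(R).
\end{equation}
\end{lemma}

\begin{proof}
Let $N\ge3$, to be fixed below, and put $U:=\{z:|z|>2^{-N}R\}$. Take $R$ so large that $\|h\chi_U\|_{L^Q(X)}\le1$. We apply Lemma~\ref{lem:curve}, with $r=2R$, to the lower semicontinuous weight
\[
\rho(z):=\frac1R+\Big(\frac1{|z|}+h(z)\Big)\chi_U(z).
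\]

Recall that $R/4\le|x|<R$. On $B(x,|x|/2)$ we thus have $\rho\le h+9/R$. Since $x\notin E_u$,
\begin{equation}\label{eq:smallscales}
\|\rho\|_{x,t}\lesssim k^{-2}+2^{-k}\qquad\text{for }2^{-k-1}|x|<t\le2^{-k}|x|,\quad k\ge1.
\end{equation}
The set $U\cap B(O,9\lambda R)$ is covered by $\lesssim N$ dyadic annuli, and the integral of $|z|^{-Q}$ over each of them is $\lesssim1$. Therefore
\begin{equation}\label{eq:largescales}
\|\rho\|_{x,t}\lesssim N^{1/Q}\qquad\text{for }|x|/2<t\le8\lambda R.
\end{equation}
Integrating these bounds against $dt/t$ gives
\[
W(x)\lesssim\sum_{k\ge1}(k^{-2}+2^{-k})+N^{1/Q}\log(64\lambda)\lesssim N^{1/Q},
\]
and the same holds for $y$. We obtain a curve $\gamma$ from $x$ to $y$ with $\int_\gamma\rho\,ds\le C_0N^{1/Q}$, where $C_0$ is structural and independent of $N$. Because $Q>1$, we can fix $N$ so that $C_0N^{1/Q}<(N-2)\log2$.

Suppose that $\gamma$ leaves $U$, for the first time at $s_0$. Since $s\mapsto|\gamma(s)|$ is $1$-Lipschitz,
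\[
\int_\gamma\rho\,ds\ge\int_0^{s_0}\frac{ds}{|\gamma(s)|}\ge\log\frac{|x|}{2^{-N}R}\ge(N-2)\log2,
\]
a contradiction. Thus $\gamma$ lies in $U$, and so
\[
\frac{\ell(\gamma)}R+\int_\gamma h\,ds\le\int_\gamma\rho\,ds\le N.
\]
By \eqref{eq:h} we may take $\omega(R):=N/n$, where $n$ is the largest index with $R_n\le2^{-N}R$.
\end{proof}

We call a curve satisfying \eqref{eq:link} a \emph{link of scale $R$}. The values of $u$ at any two points of such a link differ by at most $\omega(R)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each of I--IV is equivalent to
\begin{equation}\label{eq:star}
\lim_{E_u\not\ni x\to+\infty}u(x)=c.\tag{$*$}
\end{equation}
By \eqref{eq:annulus} and \eqref{eq:small}, the set $A_R\setminus E_u$ is nonempty for all large $R$. Since $E_u$ does not depend on $c$, at most one $c$ satisfies \eqref{eq:star}, and so uniqueness will follow.

By Lemma~\ref{lem:link}, the oscillation of $u$ on $A_R\setminus E_u$ is at most $\omega(R)$ for large $R$. To prove \eqref{eq:star}, for finite or infinite $c$, it is therefore enough to find $C\ge1$ and, for all large $j$, points
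\begin{equation}\label{eq:points}
x_j\in A_{C2^j}\setminus E_u\qquad\text{with}\qquad u(x_j)\to c.
\end{equation}

\smallskip
I$\Rightarrow$\eqref{eq:star}. For large $R$, the $1$-Lipschitz function $|\cdot|$ maps $\gamma\cap A_R$ onto $[R/2,R)$, whence $\Ha^1_\infty(\gamma\cap A_R)\ge R/4$. By \eqref{eq:small}, for all large $j$ there is $t_j$ with $\gamma(t_j)\in A_{2^j}\setminus E_u$. As $\gamma$ is bounded on bounded intervals, $t_j\to+\infty$. This gives \eqref{eq:points}.

\smallskip
\eqref{eq:star}$\Rightarrow$II. The set $E_u$ is thin by Lemma~\ref{lem:thin}.

\smallskip
II$\Rightarrow$III. If $E$ is thin with constant $C$, then $\Ha^\alpha_\infty(E\cap A_{C2^j})=o(2^{j\alpha})$ for $0<\alpha<Q$. By \eqref{eq:annulus} and subadditivity, $F:=X\setminus E$ is thick.

\smallskip
III$\Rightarrow$\eqref{eq:star}. Thickness with $\alpha=1$ gives $\Ha^1_\infty(F\cap A_{C2^j})\ge\delta2^j$ for large $j$. By \eqref{eq:small}, $F$ meets $A_{C2^j}\setminus E_u$ for all large $j$. This gives \eqref{eq:points}.

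\smallskip
\eqref{eq:star}$\Rightarrow$IV. Fix a large $j_0$ and pick $x_j\in A_{2^j}\setminus E_u$ for $j\ge j_0$. For each $j>j_0$, join $x_{j-1}$ to $x_j$ by a link of scale $2^j$, and let $\gamma_0$ be the concatenation of these links. For $j>j_0$ and $x\in A_{2^j}\setminus E_u$, form $\gamma_x$ by inserting into $\gamma_0$ one round trip from $x_j$ to $x$ along a link of scale $2^j$. If $x=x_j$, nothing is inserted. Let $\Gamma$ be the family of all the curves $\gamma_x$.

Each $\gamma\in\Gamma$ consists of at most three links of each scale $2^j$, $j>j_0$, traversed in order of scale. Those of scale $2^j$ contain $x_j$. Hence on them
\[
2^{j-N}\le|z|\le(N+1)2^j\qquad\text{and}\qquad|u(z)-u(x_j)|\le\omega(2^j).
\]
Since $u(x_j)\to c$, it follows that $\gamma$ is an infinite curve along which $u$ tends to $c$. In fact, $u(z)\to c$ as $z\to+\infty$ in $|\Gamma|$.

Let $R\ge2^{j_0+1}$. Then $|\Gamma|\supset A_R\setminus E_u$, so IV.1 holds for large $R$ by \eqref{eq:annulus} and \eqref{eq:small}. Every $\gamma\in\Gamma$ starts in $B(O,R/2)$ and so crosses $A_R$, while a link of scale $2^j$ can meet $B(O,R)$ only if $2^j<2^NR$. Thus
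\[
\frac R2\le\ell(\gamma\cap A_R)\le\ell(\gamma\cap B(O,R))\le\sum_{j:\,2^j<2^NR}3N2^j\le6N2^NR,
\]
which is IV.2.

\smallskip
IV$\Rightarrow$I. The family $\Gamma$ is nonempty by IV.1.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

Now let $1\le p<Q$, and let $X$ and $u$ be as in Theorem~\ref{thm:sub}. Redefine
\[
\|\rho\|_{z,t}:=t^{1-Q/p}\|\rho\|_{L^p(B(z,t))}.
\]
Then \eqref{eq:PI} is the $p$-Poincar\'e inequality. Also $\|\rho\|_{z,s}\lesssim\|\rho\|_{z,t}$ for $s\le t\le2s$, and $\|\rho\|_{z,t}\lesssim\|\rho\|_{L^Q(B(z,t))}$ by H\"older's inequality. Lemma~\ref{lem:curve}, \eqref{eq:content} and \eqref{eq:annulus} hold with unchanged proofs. Choose $g$ and $h$ as in Section~\ref{sec:main}, with $L^p$ in place of $L^Q$, and define $E_u$ by \eqref{eq:E}.

In the proof of Lemma~\ref{lem:thin}, the integral of $h^p$ over each ball is now $\gtrsim k^{-2p}(2^{-k}R)^{Q-p}$. The same covering gives, for $0<\alpha<p$,
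\[
R^{-\alpha}\,\Ha^{Q-p+\alpha}_\infty(E_u\cap A_R)\lesssim\Big(\sum_{k\ge1}k^{2p}2^{-k\alpha}\Big)\int_{A_R^*}h^p\,d\mu,
\]
so $E_u$ is $p$-thin.

In the proof of Lemma~\ref{lem:link}, take $R\ge8$ so large that $\|h\chi_U\|_{L^p(X)}\le1$. The contribution of $h$ to \eqref{eq:smallscales} is again $\lesssim k^{-2}$, and its contribution to \eqref{eq:largescales} is at most $1$, since $t\ge1$ there. The other two terms of $\rho$ are controlled by their $L^Q$ norms as before. Hence Lemma~\ref{lem:link} remains valid, and it suffices to find $c\in\R$ and points as in \eqref{eq:points}.

Put $B_j:=B(O,2^j)$. By \eqref{eq:PI},
\[
|u_{B_{j-1}}-u_{B_j}|\lesssim\avint_{B_j}|u-u_{B_j}|\,d\mu\lesssim2^{j(1-Q/p)}\|g\|_{L^p(X)}.
\]
The right-hand side is summable. So $u_{B_j}$ converges to some $c\in\R$, and $\avint_{B_j}|u-c|\,d\mu\to0$.

Each $A_R$ with $R$ large is covered by two consecutive annuli $A_{C2^j}$. Thus \eqref{eq:content} shows that every $p$-thin set $E$ satisfies
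\begin{equation}\label{eq:pthin}
\mu(E\cap A_R)=o(R^p)\qquad\text{as }R\to+\infty.
\end{equation}
In particular $\mu(A_{2^j}\setminus E_u)\simeq\mu(B_j)$ for large $j$, and therefore
\[
\inf_{A_{2^j}\setminus E_u}|u-c|\lesssim\avint_{B_j}|u-c|\,d\mu\to0.
\]
This yields \eqref{eq:points}, and hence $u(x)\to c$ as $x\to+\infty$ outside $E_u$. Finally, by \eqref{eq:annulus} and \eqref{eq:pthin}, the union of two $p$-thin sets has unbounded complement, so $c$ is unique.\qed

\begin{thebibliography}{99}

\bibitem{AKM} A. Agarwal, P. Koskela and K. Mohanta, \emph{Limits at infinity for functions in fractional Sobolev spaces}, arXiv:2501.03790.

\bibitem{AV} A. Agarwal and A. V. V\"ah\"akangas, \emph{Limits at infinity for Haj\l asz--Sobolev functions in metric spaces}, arXiv:2506.05037.

\bibitem{EB} S. Eriksson-Bique, \emph{Alternative proof of Keith--Zhong self-improvement and connectivity}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 407--425.

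\bibitem{ELV} S. Eriksson-Bique, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Self-improvement of weighted pointwise inequalities on open sets}, J. Funct. Anal. \textbf{279} (2020), 108691.

\bibitem{HKi} P. Haj\l asz and J. Kinnunen, \emph{H\"older quasicontinuity of Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana \textbf{14} (1998), 601--622.

\bibitem{HK98} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{HK99} J. Heinonen and P. Koskela, \emph{A note on Lipschitz functions, upper gradients, and the Poincar\'e inequality}, New Zealand J. Math. \textbf{28} (1999), 37--42.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces: an approach based on upper gradients}, Cambridge University Press, 2015.

\bibitem{Ke} S. Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. \textbf{245} (2003), 255--292.

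\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.

\bibitem{KKN} J. Kline, P. Koskela and K. Nguyen, \emph{Large-scale behaviour of Sobolev functions in Ahlfors regular metric measure spaces}, arXiv:2310.11718.

\bibitem{Ko} R. Korte, \emph{Geometric implications of the Poincar\'e inequality}, Results Math. \textbf{50} (2007), 93--107.

\bibitem{KN} P. Koskela and K. Nguyen, \emph{Existence and uniqueness of limits at infinity for homogeneous Sobolev functions}, J. Funct. Anal. \textbf{285} (2023), 110154.

\end{thebibliography}

\end{document}
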